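\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\vc}[1]{{\boldsymbol #1}}
\newcommand{\vone}{\vc 1}
\newcommand{\vzero}{\vc 0}
\newcommand{\vpi}{\vc\pi}
\newcommand{\vmu}{\vc\mu}
\newcommand{\vnu}{\vc\nu}
\newcommand{\stsp}{\mathbb{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathbf{M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf The solutions of Poisson's equation for level-dependent QBDs
and Markov chains of GI/G/1 type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
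We describe the set of solutions of Poisson's equation for
block-structured Markov chains, which may be positive recurrent, null
recurrent or transient. For level-dependent quasi-birth-and-death
processes (QBDs), and more generally for every chain with finitely many
transitions out of each state, we give all the solutions for every
right-hand side, and we count them. No other chain has a non-empty,
finite-dimensional set of solutions for every right-hand side.

For chains of GI/G/1 type, we give all the solutions of geometric growth
and all those of polynomial growth, under moment conditions on the upward
jumps alone. The order of the moment needed for uniqueness is optimal. If
the upward jumps follow a power law, uniqueness holds without any growth
condition. Two queues serve as examples.
\end{abstract}

\section{Introduction}

Let $P$ be the transition matrix of an irreducible Markov chain $\{X_t\}$
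on a countably infinite set $\stsp$, and let $\vc g$ be a real column
vector. A solution of Poisson's equation is a real vector $\vc h$ such that
$P|\vc h|$ is finite and
\begin{equation}\label{e:poisson}
(I-P)\vc h=\vc g .
\end{equation}
Such vectors are the relative value functions of average-cost control, and
they provide the martingales behind limit theorems for additive
functionals. On an infinite state space there may be no solution, or many
which do not differ by a constant.

We partition $\stsp$ into finite, non-empty levels
$\ell(0),\ell(1),\ldots$, and we write $P_{nk}$, $\vc g_n$ and $\vc h_n$
for the corresponding blocks. The chain is a QBD if $P_{nk}=0$ for
$|n-k|>1$. It is of GI/G/1 type if
\begin{equation}\label{e:gig}
P=\begin{bmatrix}
B_0&B_1&B_2&B_3&\ldots\\
B_{-1}&A_0&A_1&A_2&\ldots\\
B_{-2}&A_{-1}&A_0&A_1&\ldots\\
\vdots&\vdots&\ddots&\ddots&\ddots
\end{bmatrix},
\end{equation}
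where the blocks $A_k$ have order $m$. We denote the stationary
distribution by $\vpi$ when there is one.

Dendievel {\em et al.}~\cite[Theorem 3.3]{dll13} construct one solution, up
to an additive constant, for a level-independent, positive recurrent QBD,
when $\vpi|\vc g|<\infty$ and $\vpi\vc g=0$. Their theorem has been
extended in two directions. Bini {\em et al.}~\cite{bdlm16} find all the
solutions, in the three recurrence classes; they rely on matrix polynomials
and deal with level-independent QBDs. Li and Cao~\cite{lc13}, for
level-dependent QBDs, and Liu {\em et al.}~\cite{llz23}, for general chains
and chains of GI/G/1 type, allow more general transitions; they assume
positive recurrence and construct particular solutions, unique
in~\cite{llz23} under an integrability condition. Glynn and
Infanger~\cite{gi24} give probabilistic representations of particular
solutions for recurrent chains.

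Our purpose is to obtain the whole set of solutions for these wider
classes, without any recurrence assumption. In Section~\ref{s:general} we
reduce (\ref{e:poisson}) to a triangular system. We solve this system in
Section~\ref{s:qbd} for level-dependent QBDs, and in fact for all chains
with finitely many transitions out of each state. Theorem~\ref{t:main}
places no condition on $\vc g$ and contains the results of
\cite[Theorem~3.3]{dll13} and \cite{bdlm16} just described.
Theorem~\ref{t:converse} shows that a finite-dimensional description for
all $\vc g$ is impossible outside this class.

For the chains (\ref{e:gig}), therefore, we work with growth conditions.
Section~\ref{s:gig} deals with geometric growth. In Section~\ref{s:heavy},
where most of the work lies, the upward jumps only have a moment of order
$\beta$, and no moment is required of the downward jumps. We prove that
solutions of order $n^\beta$ are unique up to a constant, and we construct
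them in the three recurrence classes. For jumps with a power law there is
no other solution, and the condition $\vpi\vc g=0$, which is superfluous
for QBDs, becomes necessary. Section~\ref{s:queues} illustrates this
contrast on two queues.

\section{General Markov chains}\label{s:general}

We write $\|\cdot\|$ for the maximum norm of a column vector and for the
maximum absolute row sum of a matrix. The letter $C$ denotes finite
constants.

Let $T_N$ be the first time $t\geq1$ at which the level is at most $N$. For
$n\geq0$ and $k\leq N$, define the block $P^{[N]}_{nk}$ by
\[
(P^{[N]}_{nk})_{ij}={\rm P}[T_N<\infty,\ X_{T_N}=(k,j)\mid X_0=(n,i)],
\]
and set $P_*=P^{[0]}_{00}$ and $U_n=P^{[n]}_{nn}$ for $n\geq1$. The
matrices $I-U_n$ are nonsingular by irreducibility. Counting the visits to
level $N$ before $T_{N-1}$, we have
\begin{equation}\label{e:elim}
P^{[N-1]}_{nk}=P^{[N]}_{nk}+P^{[N]}_{nN}(I-U_N)^{-1}P^{[N]}_{Nk},
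\qquad k<N .
\end{equation}
We use the usual matrices of the censoring method (Grassmann and
Heyman~\cite{gh90}, Zhao~\cite{zhao00}):
\begin{align*}
R_{nk}&=P^{[k]}_{nk}(I-U_k)^{-1}, && n<k,\\
G_{nk}&=P^{[n-1]}_{nk}=(I-U_n)^{-1}P^{[n]}_{nk},\qquad
\Gamma_{nk}=P^{[k]}_{nk}, && k<n,
\end{align*}
and $\Gamma_{nn}=I$. The entries of $R_{nk}$ are the expected numbers of
visits to the states of level $k$ before $T_{k-1}$. The strong Markov
property at $T_{n-1}$ gives
\begin{equation}\label{e:gamma}
\Gamma_{nk}=\sum_{k\leq j<n}G_{nj}\Gamma_{jk},\qquad k<n .
\end{equation}

The matrix $P_*$ is irreducible. If the chain is transient, then $I-P_*$ is
nonsingular. If it is recurrent, then $P_*$ is stochastic, and we denote by
$\vnu$ a positive invariant measure of $P$. Its restriction to the levels
$0$ to $k$ is invariant for the chain censored on these levels, so that
\begin{equation}\label{e:nu}
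\vnu_0P_*=\vnu_0,\qquad \vnu_k=\sum_{n<k}\vnu_nR_{nk},\quad k\geq1 .
\end{equation}

With any vector $\vc h$ we associate its {\em reduced vector} $\vc z$,
defined by the finite sums
\[
\vc z_n=\vc h_n-\sum_{k\leq n}P^{[n]}_{nk}\vc h_k,\qquad n\geq0 .
\]
Put $h^*_n=\max_{k\leq n}\|\vc h_k\|$. We say that $\vc h$ is {\em
admissible} if $\sum_k\|P_{nk}\|h^*_k<\infty$ for all $n$. Bounded vectors
are admissible, and all vectors are admissible if every row of $P$ has
finite support.

The next lemma is the $RG$-factorization of $I-P$~\cite{zhao00}, which is
applied to Poisson's equation in~\cite{lc13}. We need it for unbounded
vectors, for which products of infinite matrices may fail to be
associative, and so we give a proof. Series are summed in their natural
order.

\begin{lemma}\label{t:factor}
If $\vc h$ is admissible, then
$((I-P)\vc h)_n=\vc z_n-\sum_{k>n}R_{nk}\vc z_k$ for all $n\geq0$.
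\end{lemma}

\begin{proof}
For $N\geq n$, let $\vc e^N=\vc h_n-\sum_{k\leq N}P^{[N]}_{nk}\vc h_k$. We
have $\vc e^n=\vc z_n$, and (\ref{e:elim}) gives, for $N>n$,
\[
\vc e^{N-1}-\vc e^N
=R_{nN}\Big((I-U_N)\vc h_N-\sum_{k<N}P^{[N]}_{Nk}\vc h_k\Big)=R_{nN}\vc z_N .
\]
Thus $\vc e^N=\vc z_n-\sum_{n<k\leq N}R_{nk}\vc z_k$. If we condition on
the first transition, we also find that
\[
((I-P)\vc h)_n-\vc e^N
=\sum_{j>N}P_{nj}\Big(\sum_{k\leq N}P^{[N]}_{jk}\vc h_k-\vc h_j\Big).
\]
The norm of this vector is at most $2\sum_{j>N}\|P_{nj}\|h^*_j$, which
tends to 0 as $N\to\infty$.
\end{proof}

\begin{theorem}\label{t:reduce}
An admissible vector $\vc h$ solves (\ref{e:poisson}) if and only if its
reduced vector satisfies
\begin{equation}\label{e:z}
\vc z_n=\vc g_n+\sum_{k>n}R_{nk}\vc z_k,\qquad n\geq0 .
\end{equation}
If the chain is transient, every $\vc z$ is a reduced vector. If it is
recurrent, $\vc z$ is a reduced vector if and only if $\vnu_0\vc z_0=0$.
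The vectors $\vc h$ with reduced vector $\vc z$ are
\begin{align}
\vc h_0&=(I-P_*)^{\#}\vc z_0+c\vone,\label{e:h0}\\
\vc h_n&=\sum_{1\leq k\leq n}\Gamma_{nk}(I-U_k)^{-1}\vc z_k
+\Gamma_{n0}\vc h_0,\qquad n\geq1,\label{e:hn}
\end{align}
where $\#$ denotes the group inverse, $c=0$ in the transient case, and $c$
is arbitrary in the recurrent case.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{t:factor}. The definition of $\vc z$ reads
$(I-P_*)\vc h_0=\vc z_0$ and
$\vc h_n=(I-U_n)^{-1}\vc z_n+\sum_{k<n}G_{nk}\vc h_k$ for $n\geq1$. The
first equation is a finite system, with the stated solvability condition
and the solutions (\ref{e:h0}). The second is equivalent to (\ref{e:hn}),
by (\ref{e:gamma}) and induction.
\end{proof}

In the recurrent case $\Gamma_{n0}\vone=\vone$, so that $c$ is an additive
constant in $\vc h$. To handle the constraint $\vnu_0\vc z_0=0$ we use the
following observation.

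\begin{lemma}\label{t:positive}
If the chain is recurrent, and if $\vc z\geq\vzero$ is a non-zero solution
of (\ref{e:z}) with $\vc g=\vzero$, then $\vnu_0\vc z_0>0$.
\end{lemma}

\begin{proof}
Let $k$ be the lowest level with $\vc z_k\neq\vzero$, and let
$(\vc z_k)_j>0$. Suppose that $k\geq1$. Take a path from level 0 to
$(k,j)$, and let $(n,i)$ be its last state below level $k$. Then
$(R_{nk})_{ij}>0$ and so $\vc z_n\neq\vzero$, a contradiction.
\end{proof}

\section{The case of level-dependent QBDs}\label{s:qbd}

The only property of QBDs which we need here is
\begin{equation}\label{e:hess}
P_{nk}=0\qquad\mbox{for }k>n+1 .
\end{equation}
The sizes of the levels may be unbounded, and the downward jumps are
arbitrary. Every chain whose rows have finite support may be written in
this form: fix a state, and let $\ell(n)$ be the set of states reached from
it in $n$ steps and no fewer. In particular, QBDs with infinitely many
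phases are included if the rows of their blocks have finite support.

Under (\ref{e:hess}), all vectors are admissible and $R_{nk}=0$ for
$k>n+1$. With $R^{(n)}=R_{n,n+1}=P_{n,n+1}(I-U_{n+1})^{-1}$, the system
(\ref{e:z}) becomes
\begin{equation}\label{e:back}
\vc z_n=\vc g_n+R^{(n)}\vc z_{n+1},\qquad n\geq0 .
\end{equation}
Iterating (\ref{e:back}) gives a series which may diverge, and we cannot
solve for $\vc z_{n+1}$ since $R^{(n)}$ need not be invertible. We split
$\vc z_n$ into two parts, so that one of the two methods works for each.

Define $\Phi_{nk}=R^{(n)}R^{(n+1)}\cdots R^{(k-1)}$, with $\Phi_{nn}=I$.
The range of $\Phi_{nk}$ is non-increasing in $k$, so that it is equal to a
fixed space $\VV_n$ for all large $k$. By taking $k$ large, we see that
\begin{equation}\label{e:onto}
R^{(n)}\VV_{n+1}=\VV_n .
\end{equation}
Therefore $d_n=\dim\VV_n$ is non-decreasing, and we may define
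\begin{equation}\label{e:d}
d=\lim_{n\to\infty}d_n
=\lim_{n\to\infty}\lim_{k\to\infty}\rank\big(R^{(n)}\cdots R^{(k)}\big)
\leq\infty .
\end{equation}
Let $\Pi_n$ be the orthogonal projector on $\VV_n$, and set
\[
\bar{\vc z}_n=\sum_{k\geq n}(I-\Pi_n)\Phi_{nk}\vc g_k,\qquad
\vc f_n=\vc g_n+R^{(n)}\bar{\vc z}_{n+1}-\bar{\vc z}_n .
\]
The sum has finitely many non-zero terms, whatever $\vc g$ may be. We write
$M^+$ for the Moore--Penrose inverse of $M$.

\begin{theorem}\label{t:main}
Assume that (\ref{e:hess}) holds, and let $\vc g$ be arbitrary. The
solutions of (\ref{e:poisson}) form a non-empty affine space of dimension
$d$. They are the vectors (\ref{e:h0}, \ref{e:hn}) with
$\vc z_n=\bar{\vc z}_n+\vc x_n$, where
\begin{equation}\label{e:x}
\vc x_{n+1}=(R^{(n)}\Pi_{n+1})^+(\vc x_n-\vc f_n)+\vc c_{n+1},\qquad n\geq0 .
\end{equation}
The vectors $\vc x_0\in\VV_0$ and
$\vc c_{n+1}\in\VV_{n+1}\cap\ker R^{(n)}$ are arbitrary, except that
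$\vnu_0(\bar{\vc z}_0+\vc x_0)=0$ if the chain is recurrent.
\end{theorem}

\begin{proof}
A solution of (\ref{e:back}) satisfies
$\vc z_n=\sum_{n\leq k<N}\Phi_{nk}\vc g_k+\Phi_{nN}\vc z_N$ for all $N>n$.
With $N$ large, this gives $(I-\Pi_n)\vc z_n=\bar{\vc z}_n$. Every solution
thus has the form $\vc z_n=\bar{\vc z}_n+\vc x_n$ with $\vc x_n\in\VV_n$,
and for such vectors (\ref{e:back}) is equivalent to
\begin{equation}\label{e:xx}
R^{(n)}\vc x_{n+1}=\vc x_n-\vc f_n .
\end{equation}
By (\ref{e:onto}), $(I-\Pi_n)R^{(n)}(I-\Pi_{n+1})=(I-\Pi_n)R^{(n)}$, so that
\[
(I-\Pi_n)\vc f_n=(I-\Pi_n)\vc g_n
+\sum_{k>n}(I-\Pi_n)\Phi_{nk}\vc g_k-\bar{\vc z}_n=\vzero .
\]
The right-hand side of (\ref{e:xx}) therefore lies in
$\VV_n=R^{(n)}\VV_{n+1}$ for every $\vc x_n\in\VV_n$, and the solutions
$\vc x_{n+1}\in\VV_{n+1}$ are those given in (\ref{e:x}).

The space $\VV_{n+1}\cap\ker R^{(n)}$ has dimension $d_{n+1}-d_n$, so that
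the solutions of (\ref{e:back}) form an affine space of dimension $d$. In
the transient case, Theorem~\ref{t:reduce} completes the proof. In the
recurrent case, $\Phi_{0k}\vone\in\VV_0$ for large $k$, and
$\vnu_0\Phi_{0k}\vone=\vnu_k\vone>0$ by (\ref{e:nu}). The constraint on
$\vc x_0$ may thus always be met. It removes one dimension, which the
constant $c$ restores.
\end{proof}

\begin{corollary}\label{t:drazin}
Assume in addition that $R^{(n)}=R$ for all $n$, where $R$ has order $m$.
Let $R^D$ be the Drazin inverse of $R$. Then $d=\rank R^m$, and the
solutions are the vectors (\ref{e:h0}, \ref{e:hn}) with
\[
\vc z_n=(I-RR^D)\sum_{0\leq l<m}R^l\vc g_{n+l}
-\sum_{0\leq k<n}(R^D)^{n-k}\vc g_k+(R^D)^n\vc x ,
\]
where $\vc x$ is any vector in the range of $R^m$, subject to
$\vnu_0\vc z_0=0$ in the recurrent case.
\end{corollary}

\begin{proof}
We have $(I-RR^D)R^m=0$, $R(R^D)^2=R^D$ and $RR^D\vc x=\vc x$, so that
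$\vc z_n-R\vc z_{n+1}=(I-RR^D)\vc g_n+RR^D\vc g_n=\vc g_n$. A solution of
the homogeneous recursion lies in the range of $R^m$, on which $R$ is
invertible with inverse $R^D$.
\end{proof}

\begin{remark}
For the QBD of \cite{dll13}, one has $R^{(n)}=R$, $U_n=U$ and
$\Gamma_{nk}=G^{n-k}$. If $\vpi|\vc g|<\infty$ and $\vpi\vc g=0$, then
$\vc z_n=\sum_{l\geq0}R^l\vc g_{n+l}$ solves (\ref{e:back}) with
$\vpi_0\vc z_0=0$, and (\ref{e:h0}, \ref{e:hn}) are then the formulas of
\cite[Theorem~3.3]{dll13}. For the same QBD, Corollary~\ref{t:drazin} is
another parametrization of the solutions found in \cite{bdlm16}, with no
separate treatment of null recurrence. It also applies to chains of GI/M/1
type.

The mere existence of a solution is known for Laplacians of locally finite
graphs: see Ceccherini-Silberstein {\em et al.}~\cite{ccd12} and
Kalmes~\cite{kalmes}. The stabilization of ranges which defines $\VV_n$ is
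the Mittag-Leffler argument used in \cite{ccd12}. What
Theorem~\ref{t:main} adds is the expression of all the solutions and the
count (\ref{e:d}).
\end{remark}

Existence may fail on graphs which are not locally finite (Koberstein and
Schmidt~\cite{ks19}). We now show that one row with infinite support is
enough to lose either existence or finite dimension.

\begin{theorem}\label{t:converse}
The solutions of (\ref{e:poisson}) form a non-empty, finite-dimensional
affine space for every $\vc g$ if and only if the states may be arranged in
finite levels so that (\ref{e:hess}) holds and $d<\infty$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main}, we need only prove that the first property forces
every row to have finite support. The vectors with $P|\vc h|$ finite form a
Fr\'echet space $\mathcal H$ for the seminorms $|h_x|+(P|\vc h|)_x$,
$x\in\stsp$. The map $I-P$ is continuous from $\mathcal H$ onto
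$\mathbb R^{\stsp}$, with the product topology. Its kernel has finite
dimension, so that there is a finite set $F$ of states such that
restriction to $F$ is a bijection from the kernel to $\mathbb R^F$. Thus
$I-P$ is a continuous bijection from the closed subspace
$\mathcal H_0=\{\vc h\in\mathcal H:\vc h=\vzero\mbox{ on }F\}$ to
$\mathbb R^{\stsp}$.

By the open mapping theorem its inverse is continuous: for each state $x$
there are a finite set $K$ and a constant $C$ such that
\[
(P|\vc h|)_x\leq C\max_{y\in K}|((I-P)\vc h)_y|
\qquad\mbox{for all }\vc h\in\mathcal H_0 .
\]
If row $x$ has infinite support, choose $|K|+1$ states of this support
outside $F$. Some non-zero vector carried by these states satisfies the
$|K|$ linear equations $((I-P)\vc h)_y=0$, $y\in K$. For this vector the
left-hand side is positive and the right-hand side is zero, a
contradiction.
\end{proof}

\section{Chains of GI/G/1 type}\label{s:gig}

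We assume in this section and the next that $P$ has the form (\ref{e:gig}).
Away from level 0, the matrices of Section~\ref{s:general} only depend on
differences of levels. We write $U_n=U$, $R_{nk}=R_{k-n}$,
$G_{nk}=G_{n-k}$ and $\Gamma_{nk}=\Gamma_{n-k}$ when $n,k\geq1$.
Conditioning on the first transition gives
\begin{equation}\label{e:R}
R_{nk}=\sum_{l\geq0}P_{n,k+l}\Gamma_l(I-U)^{-1},\qquad 0\leq n<k,
\end{equation}
where $\|\Gamma_l\|\leq1$. A vector and its reduced vector satisfy, by
(\ref{e:hn}),
\begin{equation}\label{e:growth}
\|\vc z_n\|\leq2h^*_n,\qquad
\|\vc h_n\|\leq\|\vc h_0\|+C\sum_{1\leq k\leq n}\|\Gamma_{n-k}\|\,\|\vc z_k\| .
\end{equation}
We write $\vc h=O(\varphi_n)$ to mean that $\|\vc h_n\|=O(\varphi_n)$.

Define the power series $R(\zeta)=\sum_{k\geq1}R_k\zeta^k$ and
$R_*(\zeta)=\sum_{k\geq1}R_{0k}\zeta^k$, and
\[
V(\zeta)=\sum_{l\geq0}V_l\zeta^l=(I-R(\zeta))^{-1},\qquad
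\Delta(\zeta)=\det(I-R(\zeta)).
\]
In the recurrent case, (\ref{e:nu}) becomes
\begin{equation}\label{e:nuV}
\sum_{k\geq1}\vnu_k\zeta^k=\vnu_0R_*(\zeta)V(\zeta).
\end{equation}
Let $S$ be the shift, so that $(F(S)\vc x)_n=\sum_kF_k\vc x_{n+k}$ if
$F(\zeta)=\sum_kF_k\zeta^k$. The system (\ref{e:z}) now reads
\begin{equation}\label{e:zS}
(I-R(S))\vc z=\vc g\quad\mbox{on the levels }n\geq1,\qquad
\vc z_0=\vc g_0+\sum_{k\geq1}R_{0k}\vc z_k .
\end{equation}

For $\theta\geq1$ and $\alpha\geq0$, let $\WW_{\theta,\alpha}$ be the class
of power series, scalar or matrix, with
$\sum_k\theta^k(1+k)^\alpha\|F_k\|<\infty$. It is closed under products. It
acts through $F\mapsto F(S)$ on the sequences $(\vc x_n)_{n\geq1}$ of order
$\theta^nn^\alpha$, and products correspond to compositions. We use the
Wiener--Gelfand theorem~\cite{grs64}: if a scalar series $f$ in
$\WW_{\theta,\alpha}$ has no zero in $|\zeta|\leq\theta$, then $1/f$ is in
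$\WW_{\theta,\alpha}$.

Suppose that, for some $\theta>1$,
\begin{equation}\label{e:light}
\sum_{k\geq1}\theta^k(\|A_k\|+\|B_k\|)<\infty .
\end{equation}
Then $R$ and $R_*$ are in $\WW_{\theta,0}$ by (\ref{e:R}). Suppose also
that $\Delta$ has no zero on the circle $|\zeta|=\theta$; as
$\Delta(0)=1$, this may always be obtained by an arbitrarily small decrease
of $\theta$. Let $\kappa$ be the number of zeros of $\Delta$ in
$|\zeta|<\theta$, with multiplicities, let $p$ be the monic polynomial with
these zeros, and let $Z(\zeta)=p(\zeta)V(\zeta)$.

\begin{theorem}\label{t:light}
Under these assumptions, let $\vc g=O(\theta^n)$. The solutions
$\vc h=O(\theta^n)$ of (\ref{e:poisson}) are the vectors (\ref{e:h0},
\ref{e:hn}) with
\[
\vc z=Z(S)\vc x\quad\mbox{on the levels }n\geq1,
\]
where $\vc x$ is any solution of the finite recurrence $p(S)\vc x=\vc g$,
and $\vc z_0$ is given by (\ref{e:zS}), subject to $\vnu_0\vc z_0=0$ in the
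recurrent case.

If $\kappa\geq1$, they form a non-empty affine space of dimension $\kappa$.
If $\kappa=0$, then the chain is positive recurrent, such a solution exists
if and only if $\vpi\vc g=0$, and it is unique up to an additive constant.
\end{theorem}

\begin{proof}
Vectors of order $\theta^n$ are admissible, and $\vc h=O(\theta^n)$ if and
only if $\vc z=O(\theta^n)$, by (\ref{e:growth}). We must therefore solve
(\ref{e:zS}) among the sequences of order $\theta^n$. We allow complex
sequences; the equations being real, this does not affect the dimensions.

Let $|\lambda|<\theta$. On scalar sequences of order $\theta^n$, the
operator $S-\lambda$ is onto and its kernel has dimension one. If
$f\in\WW_{\theta,0}$ vanishes at $\lambda$, then
$f/(\zeta-\lambda)\in\WW_{\theta,0}$, because
$(\zeta^k-\lambda^k)/(\zeta-\lambda)$ has weighted norm at most
$\theta^k/(\theta-|\lambda|)$. If $\Delta(\lambda)=0$, choose a nonsingular
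matrix $M$ whose first row annihilates $I-R(\lambda)$. Then
\[
M(I-R(\zeta))=\diag(\zeta-\lambda,1,\ldots,1)F(\zeta),
\]
where $F\in\WW_{\theta,0}$ and $\det F$ has one zero less. After $\kappa$
such steps, the remaining factor is invertible by the Wiener--Gelfand
theorem. Thus $I-R(S)$ is onto and its kernel has dimension $\kappa$.

In the same way, $Z=(\Delta/p)^{-1}\adj(I-R)$ is in $\WW_{\theta,0}$, and
$Z(I-R)=(I-R)Z=pI$. The operator $p(S)$ is onto, and all solutions of
$p(S)\vc x=\vc g$ have order $\theta^n$. Hence $Z(S)$ is onto, and
$\vc z=Z(S)\vc x$ solves $(I-R(S))\vc z=\vc g$ if and only if
$p(S)\vc x=\vc g$. This proves the first claim. It also settles the
transient case, in which $\kappa\geq1$ since $(I-P)\vone=\vzero$.

Let the chain be recurrent. If $\Delta(\lambda)=0$ with $|\lambda|<\theta$,
then the spectral radius of $R(|\lambda|)$ is at least 1, and that of
$R(s)$ is equal to 1 for some $s$ in $(0,|\lambda|]$. Take a non-zero
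$\vc u\geq\vzero$ with $R(s)\vc u=\vc u$. The sequence $s^n\vc u$ is in the
kernel of $I-R(S)$, and adding it to $\vc z$ changes $\vnu_0\vc z_0$, by
Lemma~\ref{t:positive}. The constraint may thus be met; it removes one
dimension and $c$ adds one. If $\kappa=0$, then $V\in\WW_{\theta,0}$ and
$\vc z=V(S)\vc g$. By (\ref{e:nuV}), $\vnu$ is summable and
$\vnu_0\vc z_0=\vnu\vc g$.
\end{proof}

\begin{remark}
Counting solutions by removing zeros one at a time is a classical device
for Wiener--Hopf systems, see Gohberg and Fel'dman~\cite{gf74}. Applied to
$I-R$, it requires no moment of the downward jumps and no distinction
between recurrence classes.
\end{remark}

\section{Heavy tails}\label{s:heavy}

We no longer assume (\ref{e:light}). Throughout this section, the matrix
$\sum_{k\in\mathbb Z}A_k$ is stochastic and the {\em free process}, that
is, the chain on $\mathbb Z\times\{1,\ldots,m\}$ with blocks $A_{k-n}$, is
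irreducible. We denote by $\vmu>\vzero$ the invariant probability vector of
$\sum_kA_k$. For real $\beta\geq0$, we define the moment condition
\[
\MM(\beta):\qquad \sum_{k\geq1}k^\beta(\|A_k\|+\|B_k\|)<\infty .
\]
It holds if and only if $P|\vc h|$ is finite for all $\vc h=O(n^\beta)$,
and these vectors are then admissible. We say that the chain has a {\em
power law} if, for some positive constants $c$, $C$, $\gamma$ and all large
$k$,
\begin{equation}\label{e:power}
ck^{-\gamma}\leq\sum_i(A_k)_{ij}\leq Ck^{-\gamma},\qquad 1\leq j\leq m .
\end{equation}
Finally, we set $r=2$ if the chain is null recurrent, and $r=1$ otherwise.

The argument of Section~\ref{s:gig} breaks down for two reasons. By
(\ref{e:R}), the matrices $R_k$ may have one moment less than the $A_k$, so
that $R(S)$ need not act on sequences of order $n^\beta$. Moreover,
$\Delta$ may vanish at the boundary point $\zeta=1$. We overcome both
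difficulties by showing that a high-order difference of the sequence
$\{V_l\}$ decays as fast as $\{A_k\}$.

We first collect some properties of ladder matrices. They are classical
(\cite{zhao00}, Asmussen~\cite[Chapter XI]{asm03}), and we include a proof
to make it plain that no drift is needed. Let
$A(\zeta)=\sum_{k\in\mathbb Z}A_k\zeta^k$ and
$G(\zeta)=\sum_{k\geq1}G_k\zeta^{-k}$.

\begin{lemma}\label{t:ladder}
We have $\vmu R(1)\leq\vmu$, the sequence $\{V_l\}$ is bounded, and
\begin{equation}\label{e:wh}
I-A(\zeta)=(I-R(\zeta))(I-U)(I-G(\zeta)),\qquad|\zeta|=1 .
\end{equation}
Furthermore:
\begin{itemize}
\item[(i)] if $\Delta(1)=0$, then $\vmu R(1)=\vmu$, and the kernel of
$I-R(1)$ is spanned by one nonnegative vector;
\item[(ii)] if the chain is transient, then $\Delta(1)=0$ and
$\sum_l\|\Gamma_l\|<\infty$;
\item[(iii)] if the chain is recurrent and $\MM(1)$ holds, then it is
positive recurrent if and only if $\Delta(1)\neq0$.
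\end{itemize}
\end{lemma}

\begin{proof}
The entry $(R_k)_{ij}$ is the total probability of the paths of the free
process from $(0,i)$ to $(k,j)$ which stay at or above level $k$ after time
0. Reverse the free process with respect to $\vmu$. Then
$\mu_i(R_k)_{ij}/\mu_j$ is the probability that, starting in phase $j$, the
first state visited below the initial level is $k$ levels lower and in
phase $i$. Summing over $k$ and $i$ gives $\vmu R(1)\leq\vmu$. As
$V_l=\sum_{1\leq k\leq l}V_{l-k}R_k$ for $l\geq1$, we obtain
$\vmu V_l\leq\vmu$ by induction. Lemma~\ref{t:factor}, applied to vectors
carried by a single level $k\geq1$, gives (\ref{e:wh}) coefficient by
coefficient.

By (\ref{e:wh}), a left null vector of $I-R(1)$ is a multiple of $\vmu$. If
$\Delta(1)=0$, the kernel therefore has dimension one and $R(1)$ has
spectral radius 1, and (i) follows from the Perron--Frobenius theorem.

The matrix $G(1)$ is substochastic. If its spectral radius is 1, then
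$G(1)\vone=\vone$ by (\ref{e:wh}), and the free process almost surely goes
below every level. The chain moves like the free process until the latter
enters the levels $n\leq0$, at which time the chain enters level 0; it is
therefore recurrent. In the transient case, consequently,
$\sum_l\Gamma_l=\sum_tG(1)^t$ is finite, and $\Delta(1)=0$ by (\ref{e:wh}).

Finally, $\sum_lV_l=\sum_tR(1)^t$ is finite if and only if
$\Delta(1)\neq0$. Under $\MM(1)$, $R_*(1)$ is finite by (\ref{e:R}). Now
(iii) follows from (\ref{e:nuV}), which implies in particular that
$\vnu_k\geq\vnu_1V_{k-1}$.
\end{proof}

For a Laurent series $F$, we define $\|F\|_0=\|\sum_k|F_k|\,\|$, with
absolute values taken entrywise; this norm is submultiplicative. We let
$\|F\|_*$ be either of the two complete norms
\begin{equation}\label{e:norms}
\Big\|\sum_k(1+k^+)^\beta|F_k|\,\Big\|
\qquad\mbox{or}\qquad
\|F\|_0+\sup_{k\geq1}k^\gamma\|F_k\| ,
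\end{equation}
where $k^+=\max(k,0)$.

\begin{lemma}\label{t:smooth}
If $\|A\|_*<\infty$, then there is an integer $N$ such that the power
series $Y(\zeta)=(1-\zeta)^NV(\zeta)$ satisfies $\|Y\|_*<\infty$. Moreover,
\begin{equation}\label{e:Y}
Y(I-R)=(1-\zeta)^NI,\qquad Y(I-A)=(1-\zeta)^N(I-U)(I-G).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\beta$ for the first norm and $\eta=\gamma$ for the second. For
any Laurent series $F^{(1)},\ldots,F^{(t)}$,
\begin{equation}\label{e:product}
\|F^{(1)}\cdots F^{(t)}\|_*\leq
m\,t^\eta\sum_i\|F^{(i)}\|_*\prod_{j\neq i}\|F^{(j)}\|_0 .
\end{equation}
For the first norm, this follows from
$(1+(k_1+\cdots+k_t)^+)^\beta\leq t^\beta\sum_i(1+k_i^+)^\beta$. For the
second, if $k_1+\cdots+k_t=k\geq1$, then $k_i\geq k/t$ for some $i$; we
bound each entry of $F^{(i)}_{k_i}$ by
$(t/k)^\gamma\sup_{l\geq1}l^\gamma\|F^{(i)}_l\|$, and we sum over the other
indices.

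Put $L=(I+A(\zeta))/2$. Then $\|L\|_0=1$, and (\ref{e:product}) gives
\begin{equation}\label{e:up}
\|(1-\zeta)L^t\|_*\leq C(t+1)^{\eta+1}.
\end{equation}
Next, we extract a Bernoulli part from $L$, in the manner of
McDonald~\cite{mcd79}. The free process leads from $(0,i)$ to $(1,i)$ for
each $i$, and $L$ allows it to stay in place. Hence there are $\tau\geq1$
and $\varepsilon\in(0,1)$ such that
\[
L^\tau=\varepsilon bI+(1-\varepsilon)H,\qquad b=(1+\zeta)/2,
\]
where $H$ has nonnegative coefficients and $\|H\|_0=1$. The scalar $b$
commutes with $H$, and
\[
\|(1-\zeta)b^j\|_0=2^{1-j}\binom{j}{\lfloor j/2\rfloor}\leq2(j+1)^{-1/2}.
\]
If $J$ is binomial with parameters $s$ and $\varepsilon$, then
${\rm E}[1/(J+1)]\leq1/(\varepsilon(s+1))$. The binomial expansion and
Jensen's inequality therefore give
$\|(1-\zeta)L^{s\tau}\|_0\leq2(\varepsilon(s+1))^{-1/2}$, so that
\begin{equation}\label{e:down}
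\|(1-\zeta)L^t\|_0\leq C(t+1)^{-1/2}\qquad\mbox{for all }t\geq0 .
\end{equation}

We write $(1-\zeta)^NL^t$ as a product of $N$ factors $(1-\zeta)L^{t_i}$
with $t_i\geq\lfloor t/N\rfloor$. By (\ref{e:product}), (\ref{e:up}) and
(\ref{e:down}),
\[
\|(1-\zeta)^NL^t\|_*\leq C_N(t+1)^{\eta+1-(N-1)/2},
\]
which is summable if $N>2\eta+5$. The series
$K=\frac12\sum_{t\geq0}(1-\zeta)^NL^t$ then converges for $\|\cdot\|_*$,
and $K(I-A)=(I-A)K=(1-\zeta)^NI$ since $I-A=2(I-L)$.

Let $\widetilde Y=(I-U)(I-G)K$. We have $\|\widetilde Y\|_*<\infty$,
because $G$ is summable and has only negative powers, and
$(I-R)\widetilde Y=(1-\zeta)^NI$ by (\ref{e:wh}). We multiply this on the
left by $V$. The product is associative, as the coefficients of $V$ are
bounded and those of $R$ and $\widetilde Y$ are summable. Thus
$\widetilde Y=Y$, and (\ref{e:Y}) follows.
\end{proof}

\begin{proposition}\label{t:key}
Let $\vc h$ be such that $P|\vc h|$ is finite and $(I-P)\vc h$ vanishes
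outside level 0. Assume that either
\begin{itemize}
\item[(a)] $\MM(\beta)$ holds and $\vc h=O(n^\beta)$, for some
$\beta\geq0$, or
\item[(b)] $\MM(r)$ holds and the chain has a power law.
\end{itemize}
Then $\vc h$ is admissible, and its reduced vector satisfies
$\vc z_n=\vc u$ for all $n\geq1$, where $R(1)\vc u=\vc u$.
\end{proposition}

\begin{proof}
We use the first norm in (\ref{e:norms}) in case (a), and the second in
case (b). In case (b), the finiteness of $P|\vc h|$ at level 1 gives
$\sum_{k\geq1}k^{-\gamma}\|\vc h_k\|<\infty$. In both cases, therefore,
$\|A\|_*<\infty$ and
\begin{equation}\label{e:fubini}
\sum_{k>-n}\|F_k\|\,\|\vc h_{n+k}\|<\infty
\qquad\mbox{whenever }\|F\|_*<\infty .
\end{equation}

Write $\vc h=\vc h'+\vc h''$, where $\vc h''$ is carried by level 0 and
$\vc h'$ vanishes there, and extend $\vc h'$ by zero to the negative
levels. Let $\vc z'$, $\vc z''$ be the reduced vectors of $\vc h'$,
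$\vc h''$, and let $\vc g'$, $\vc g''$ be their images by $I-P$. The
identities below hold on the levels $n\geq1$. There,
$\vc g'+\vc g''=\vzero$ and
\[
\vc g'=(I-A(S))\vc h',\qquad \vc z'=(I-U)(I-G(S))\vc h',\qquad
\vc g''=(I-R(S))\vc z'' ,
\]
the last by Lemma~\ref{t:factor}. By (\ref{e:Y}),
$Y(S)\vc g'=(1-S)^N\vc z'$; the double sum converges absolutely, by
(\ref{e:fubini}) with $F=(\sum_l|Y_l|\zeta^l)(I+A)$. Since $\vc z''$ is
bounded, we also have $Y(S)\vc g''=(1-S)^N\vc z''$. Adding these, we obtain
$(1-S)^N\vc z=\vzero$, so that $\vc z_n$ is a polynomial in $n$ for
$n\geq1$.

Suppose that this polynomial is not zero, and let $q$ be its degree. We
claim that
\begin{equation}\label{e:diff}
(I-R(S))(1-S)^j\vc z=\vzero
\end{equation}
for $j=q$ and, if $q\geq1$, for $j=q-1$. In case (a), $\vc h$ is
admissible, so that (\ref{e:diff}) holds for $j=0$, and hence for all $j$.

In case (b), consider $\vc w=S^{-j}(1-S)^j\vc h'$, which vanishes on the
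levels $n\leq0$. Its reduced vector at level $n+j$ is
$((1-S)^j\vc z')_n$, and this is $O(n^{q-j})$ since $\vc z'=\vc z-\vc z''$.
By (\ref{e:growth}), $\vc w=O(n^{q-j+1})$, and $\vc w=O(n^{q-j})$ in the
transient case. If $\vc w$ is admissible, then Lemma~\ref{t:factor} gives
$(1-S)^j\vc g'=(I-R(S))(1-S)^j\vc z'$, and we obtain (\ref{e:diff}) by
adding the same relation between $\vc g''$ and $\vc z''$. For $j=q$,
$\vc w$ is admissible by $\MM(1)$. Then (\ref{e:diff}) shows that
$\Delta(1)=0$, so that the chain is transient or null recurrent. In both
cases $\vc w=O(n^r)$ for $j=q-1$, and it is admissible by $\MM(r)$. The
claim is proved.

By (\ref{e:diff}) with $j=q$, the non-zero constant $\vc u=(1-S)^q\vc z$
satisfies $R(1)\vc u=\vc u$. By Lemma~\ref{t:ladder}(i), $\vmu R(1)=\vmu$,
and $\vc u$ or $-\vc u$ is nonnegative. If $q\geq1$, then
$((1-S)^{q-1}\vc z)_n=\vc u'-n\vc u$ for some $\vc u'$. We multiply
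(\ref{e:diff}) with $j=q-1$ by $\vmu$, and we find that
$\sum_kk\,\vmu R_k\vc u=0$. This is impossible, since the terms
$\vmu R_k\vc u$ have the same sign and their sum is $\vmu\vc u\neq0$. Hence
$q=0$.

Thus $\vc z_n$ is constant for $n\geq1$. In case (b), it follows from
(\ref{e:growth}) that $\vc h=O(n)$, and so $\vc h$ is admissible.
\end{proof}

\begin{theorem}\label{t:unique}
Let $\vc g$ be arbitrary. If $\MM(\beta)$ holds, then two solutions of
(\ref{e:poisson}) whose difference is $O(n^\beta)$ differ by a constant. If
$\MM(r)$ holds and the chain has a power law, then any two solutions differ
by a constant.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{t:key} to the difference $\vc h$. Its reduced
vector solves (\ref{e:z}) with $\vc g=\vzero$, and it is determined by
$\vc u$. In the recurrent case, we may suppose that $\vc u\geq\vzero$.
Since $\vnu_0\vc z_0=0$, Lemma~\ref{t:positive} gives $\vc z=\vzero$, and
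$\vc h$ is constant. In the transient case, the linear map
$\vc h\mapsto\vc u$ is injective by Theorem~\ref{t:reduce}. The possible
differences thus form a space of dimension at most one, which contains
$\vone$.
\end{proof}

We may now construct the solutions. Let $\overline R_l=\sum_{k>l}R_k$ for
$l\geq0$, and $V_{-1}=0$.

\begin{theorem}\label{t:heavy}
Let $\vc g=O(n^\alpha)$ with $\alpha\geq0$, and assume that
$\MM(\alpha+r)$ holds. If the chain is positive recurrent, then
(\ref{e:poisson}) has a solution of order $n^{\alpha+r}$ if and only if
$\vpi\vc g=0$. If it is null recurrent or transient, such a solution always
exists. It is unique up to an additive constant, and it is given by
(\ref{e:h0}, \ref{e:hn}), with $\vc z_0$ as in (\ref{e:zS}) and $\vc z_n$,
$n\geq1$, as follows.
\begin{itemize}
\item[(i)] In the positive recurrent case,
$\vc z_n=\sum_{l\geq0}V_l\,\vc g_{n+l}$.
\item[(ii)] In the other two cases,
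\[
\vc z_n=\vc z_1-\sum_{1\leq k<n}\vc y_k,\qquad
\vc y_k=\sum_{l\geq0}(V_l-V_{l-1})\vc g_{k+l},
\]
where $\vc z_1$ solves the finite system
\begin{equation}\label{e:z1}
(I-R(1))\vc z_1=\vc g_1-\sum_{l\geq0}\overline R_l\,\vc y_{1+l} .
\end{equation}
In the transient case $\vc z_1$ is any solution of (\ref{e:z1}); in the
null recurrent case it is the only one for which $\vnu_0\vc z_0=0$.
\end{itemize}
If, in addition, the chain has a power law, then (\ref{e:poisson}) has no
other solution, of any growth. In particular, it has none at all if the
chain is positive recurrent and $\vpi\vc g\neq0$.
\end{theorem}

\begin{proof}
Uniqueness follows from Theorem~\ref{t:unique}. By (\ref{e:Y}), $\Delta$
has no zero in $|\zeta|\leq1$, except possibly at $\zeta=1$.

Let the chain be positive recurrent. By (\ref{e:R}), $R$ and $R_*$ are in
$\WW_{1,\alpha}$, and so is $V$, since $\Delta(1)\neq0$. The vector in (i)
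is thus $O(n^\alpha)$ and it solves (\ref{e:zS}). By (\ref{e:nuV}),
$\vnu|\vc g|<\infty$ and $\vnu_0\vc z_0=\vnu\vc g$. If $\vpi\vc g=0$, then
(\ref{e:h0}, \ref{e:hn}) define a vector of order $n^{\alpha+1}$ with
reduced vector $\vc z$. It is admissible, and therefore it is a solution.

Conversely, let $\vc h$ be a solution of order $n^{\alpha+1}$, or any
solution in the case of a power law. Modify $\vc g$ at level 0 to obtain
$\tilde{\vc g}$ with $\vpi\tilde{\vc g}=0$, and let $\tilde{\vc h}$ be the
solution just constructed for $\tilde{\vc g}$. By Proposition~\ref{t:key},
$\vc h-\tilde{\vc h}$ is admissible, and its reduced vector vanishes for
$n\geq1$ since $\Delta(1)\neq0$. By Theorem~\ref{t:reduce}, its component
at level 0 is $\vc g_0-\tilde{\vc g}_0$, and
$\vnu_0(\vc g_0-\tilde{\vc g}_0)=0$. Hence $\vpi\vc g=0$.

In the other two cases, $\Delta(1)=0$, and $R$ and $R_*$ are in
$\WW_{1,\alpha+1}$ by (\ref{e:R}). Here we use $\MM(\alpha+2)$ if the chain
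is null recurrent, and $\MM(\alpha+1)$ with $\sum_l\|\Gamma_l\|<\infty$ if
it is transient. Let $\vc u\geq\vzero$ span the kernel of $I-R(1)$. This
matrix has rank $m-1$, so that its adjugate is $a\,\vc u\vmu$ with
$a\neq0$, and
\[
\Delta'(1)=-a\sum_kk\,\vmu R_k\vc u\neq0 .
\]
Up to sign, the coefficients of $\Delta(\zeta)/(1-\zeta)$ are the tail sums
of those of $\Delta$. This series is therefore in $\WW_{1,\alpha}$, and it
has no zero in the closed unit disk. By the Wiener--Gelfand theorem,
$\widehat V=(1-\zeta)V$ is in $\WW_{1,\alpha}$. Hence
$\vc y=\widehat V(S)\vc g$ is $O(n^\alpha)$ and $\vc z$ is
$O(n^{\alpha+1})$.

As $(1-S)\vc z=\vc y$ and $(I-R(S))\vc y=(1-S)\vc g$, the sequence
$(I-R(S))\vc z-\vc g$ is constant for $n\geq1$. We substitute
$\vc z_{1+k}=\vc z_1-\sum_{0\leq l<k}\vc y_{1+l}$, and we see that it
vanishes at $n=1$ if and only if (\ref{e:z1}) holds. The series
$\overline R(\zeta)=\sum_l\overline R_l\zeta^l$ is in $\WW_{1,\alpha}$, and
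\[
I-R(\zeta)=I-R(1)+(1-\zeta)\overline R(\zeta).
\]
Multiplying by $\vmu$ on the left and by $V$ on the right gives
$\vmu\overline R\,\widehat V=\vmu$. Thus $\vmu$ annihilates the right-hand
side of (\ref{e:z1}), and this system determines $\vc z_1$ up to a multiple
of $\vc u$. In the null recurrent case, exactly one multiple gives
$\vnu_0\vc z_0=0$, by Lemma~\ref{t:positive}. Finally,
$\vc h=O(n^{\alpha+r})$ by (\ref{e:growth}), so that $\vc h$ is admissible
and Theorem~\ref{t:reduce} applies.
\end{proof}

\begin{remark}\label{r:sharp}
The order of the moment in the first part of Theorem~\ref{t:unique} cannot
be lowered. For each $\beta>0$, we give in appendix a chain which satisfies
$\MM(\beta')$ for all $\beta'<\beta$, and for which $(I-P)\vc h=\vzero$ has
a non-constant solution of order $n^\beta$.
\end{remark}

\begin{remark}
The closest results to Theorem~\ref{t:unique} are the Liouville theorems
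for L\'evy operators of K\"uhn~\cite{kuhn}, Berger {\em et
al.}~\cite{bss} and Grzywny and Kwa\'snicki~\cite{gk23}. Our two hypotheses
correspond to the moment condition and to the power-law condition in
\cite{gk23}. Those operators are scalar and translation invariant on the
whole space, whereas the equation here holds on a half-line, with phases
and an arbitrary boundary. This is why we need the multiplier $Y$ to be a
power series. Existence and uniqueness for scalar Wiener--Hopf equations
with a probability kernel are studied by Sgibnev~\cite{sg17,sg21}.

For positive recurrent chains, the particular solutions in
\cite{gi24,llz23} exist for every centred, $\vpi$-integrable $\vc g$,
including some which are outside our growth classes. Under $\MM(1)$ and a
power law, Theorem~\ref{t:unique} shows that they are the only solutions,
up to a constant.
\end{remark}

\section{Application to two queues}\label{s:queues}

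Consider first a queue with phase-type renewal arrivals and exponential
services, at a positive, bounded rate which depends in any way on the
number of customers. This includes the PH/M/$c$ queue, and the PH/M/1 queue
treated in~\cite{dll13}. After uniformization,
$P_{n,n+1}=\vc s\,\vc\sigma$, where $\vc\sigma$ is the initial vector of
the phase-type distribution and $\vc s$ is proportional to its vector of
exit rates. The matrices $R^{(n)}$ have rank one, and so $d=1$: for every
$\vc g$, there is exactly one solution up to a constant, whether or not the
queue is stable.

If the queue is recurrent, then (\ref{e:nu}) and (\ref{e:back}) give
$\vnu_n\vc z_n=\vnu_n\vc g_n+\vnu_{n+1}\vc z_{n+1}$. Since
$\vnu_0\vc z_0=0$, and $\vc z_n-\vc g_n$ is a multiple of $\vc s$, we find
that
\[
\vc z_n=\vc g_n-\frac{\sum_{0\leq k\leq n}\vnu_k\vc g_k}{\vnu_n\vc s}\,\vc s .
\]
Together with (\ref{e:h0}, \ref{e:hn}), this expresses $\vc h_n$ in terms
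of $\vc g_0,\ldots,\vc g_n$ only.

Our second example is the uniformized single-server queue with batch
arrivals. It moves from $n$ to $(n-1)^+$ with probability $b$, and to $n+k$
with probability $a_k$ for $k\geq1$, where $b+\sum_ka_k=1$. We assume that
$\delta=b-\sum_kka_k>0$ and that $\sum_kk^2a_k<\infty$, and we take
$g_n=n-\omega$. Substitution shows that
\[
h_n=\frac{n(n+1)}{2\delta},\qquad
\omega=\frac1{2\delta}\sum_kk(k+1)a_k
\]
satisfy (\ref{e:poisson}).

If the largest batch size is $K$, then $\Delta$ is a polynomial of degree
$K$ by (\ref{e:R}). Theorem~\ref{t:light}, with $\theta$ large, gives a
$K$-dimensional family of solutions for {\em every} $\omega$, so that the
equation alone says nothing about the mean queue length. If, instead, $a_k$
is of exact order $k^{-\gamma}$ with $\gamma>3$, then Theorem~\ref{t:heavy}
applies with $\alpha=1$. The equation is then solvable only if $\omega$ is
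the stationary mean queue length, and the quadratic above is its only
solution, up to a constant.

\appendix
\section*{Appendix}

We construct the chain announced in Remark~\ref{r:sharp}. The idea of using
very sparse jumps to defeat a Liouville property is taken from Grzywny and
Kwa\'snicki~\cite{gk23}.

Fix $\beta>0$. Let $k_{-1}=1$ and, for $j\geq0$,
\[
k_j=K^{(j+1)!},\qquad a_j=2(k_{j-1}/k_j)^\beta,
\]
where the integer $K\geq2$ is so large that $\sum_ja_j\leq1/2$. The chain
has one phase. It moves from $n$ to $(n-1)^+$ with probability $1/2$, to
$n+k_j$ with probability $a_j$, and it stays in place otherwise. Both the
chain and its free process are irreducible. For $j\geq1$, we have
$a_jk_j^{\beta'}=2k_j^{\beta'-\beta+\beta/(j+1)}$, so that $\MM(\beta')$
holds for all $\beta'<\beta$.

Let $s_n=n+k_n$ for $n\geq0$. We set $h_0=1$, and $h_x=0$ if $x$ is neither
0 nor one of the $s_n$. For $j>n$, we have $s_{j-1}<n+k_j<s_j$, and so
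$h_{n+k_j}=0$. The equation $(P\vc h)_n=h_n$ therefore has finitely many
non-zero terms, and it reads
\[
a_nh_{s_n}=h_n-\sum_{x<s_n}P_{nx}h_x .
\]
This defines $h_{s_n}$ recursively. If $|h_x|\leq k_{n-1}^\beta$ for all
$x<s_n$, as is the case for $n=0$, then
$|h_{s_n}|\leq2k_{n-1}^\beta/a_n=k_n^\beta$. By induction,
$|h_x|\leq x^\beta$ for all $x\geq1$. Thus $\vc h$ is a solution of order
$n^\beta$ of the homogeneous equation, and it is not constant since
$h_0=1$ and $h_1=0$.

\end{document}
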